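\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hmargin=2.4cm,vmargin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcor}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Nz}{\mathbb N}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title{The factor problem for sofic shifts is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no algorithm decides whether one mixing sofic shift factors onto another. In fact, there is a single mixing sofic shift whose mixing sofic covers of equal entropy form a non-computable set. This holds for one-sided and for two-sided shifts, and it contrasts with Krieger's decision procedure for unequal entropies. The factor problem is also undecidable for countable sofic shifts. The proof encodes Hilbert's tenth problem in the distances by which a factor map moves isolated symbols.
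\end{abstract}

\maketitle

\section{Introduction}

A topological dynamical system $X$ is a \emph{cover} of a system $Y$, or \emph{factors onto} $Y$, if there is a continuous equivariant surjection $X\to Y$. Determining when this happens is one of the basic problems of topological dynamics. It takes a very concrete form for sofic shifts, the spaces of label sequences of infinite paths in finite labelled graphs. Here both the systems and the maps between them are given by finite data, and one may ask for a criterion that can be checked on the two graphs. This is the \emph{factor problem for sofic shifts}, see \cite[Section~8]{Boy08}.

The standard tools for studying a sofic shift are its Fischer and Krieger covers \cite{Fis,Kri84}. Brix, Hume and Li \cite{BHL} identified these as instances of a general construction for non-invertible systems, characterized them by universal properties, and proved that almost one-to-one factor maps lift to their minimal essential covers. Among subshifts, the sofic ones are exactly those for which their construction stops after finitely many steps. It is natural to hope that this finiteness makes the relation of being a cover accessible for sofic shifts.

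There is good evidence for such a hope. Boyle \cite{Boy83} proved that a sofic shift factors onto a mixing shift of finite type of smaller entropy as soon as the obvious condition on periodic points holds. Krieger \cite{Kri11} proved that it is decidable whether there is any block map between two irreducible sofic shifts, and that for mixing sofic shifts with $h(X)>h(Y)$ it is decidable whether $X$ factors onto $Y$. For mixing shifts this leaves the case $h(X)=h(Y)$. In that case, dimension groups control closing factor maps and eventual factor maps between shifts of finite type \cite{Ash91,KMT}, and they give necessary conditions for sofic shifts \cite{TW}. For countable sofic shifts of Cantor--Bendixson rank at most two, the factor problem is decidable by work of Salo and T\"orm\"a \cite{ST}. Undecidability was known in other settings, for instance for factor maps between multidimensional shifts of finite type \cite{JV} and for conjugacy of cellular automata \cite{JK}. There, the systems themselves can simulate Turing machines, whereas the language of a sofic shift is regular.

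In this paper we prove that the remaining case of the factor problem for mixing sofic shifts is undecidable, even for a fixed target.

\begin{introtheorem}[see Theorem~\ref{thm:main}]\label{thm:A}
Let $E\subseteq\Nz$ be recursively enumerable. There are a mixing sofic shift $Y$ and a computable sequence $(X_m)_{m\in\Nz}$ of mixing sofic shifts with $h(X_m)=h(Y)$ such that
\[
X_m\text{ factors onto }Y\quad\Longleftrightarrow\quad m\in E.
\]
All these shifts are almost of finite type. The same equivalence holds for the associated one-sided shifts.
\end{introtheorem}

The obstruction is invisible to the Fischer covers as abstract systems: the two-sided Fischer covers of the $X_m$ are all conjugate, and they factor onto the Fischer cover of $Y$ (Remark~\ref{rem:Fischer}). Only the way in which two orbits are glued together depends on $m$. Positive entropy is not needed either.

\begin{introtheorem}[see Theorem~\ref{thm:main}]\label{thm:B}
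Let $E\subseteq\Nz$ be recursively enumerable. There are a countable sofic shift $Y^\circ$ and a computable sequence $(X^\circ_m)_{m\in\Nz}$ of countable sofic shifts, all of Cantor--Bendixson rank at most six, such that $X_m^\circ$ factors onto $Y^\circ$ if and only if $m\in E$.
\end{introtheorem}

\begin{introcor}[see Corollary~\ref{cor:complete}]
The factor problem is $\Sigma^0_1$-complete, both for mixing sofic shifts of equal entropy and for countable sofic shifts. In neither class is there a computable bound on the radius of a smallest factor map.
\end{introcor}

Here is an outline of the proof. Think of a symbol surrounded by long runs of a blank symbol $0$ as a particle. We arrange that every factor map sends each isolated particle $u$ to a single particle, moving it by some distance $d(u)\in\Zz$. These integers are the unknowns of a Diophantine system. They are constrained because a factor map has to be injective (or, in the countable case, surjective) on certain sets of finite configurations. Counting configurations of two particles gives linear inequalities for the $d(u)$. Counting configurations of three particles gives quadratic inequalities, which also contain uncontrolled terms coming from pairs of nearby particles. We place six such inequalities in a cycle so that these terms cancel. What remains is an inequality $\sum_\tau d(v_\tau)d(w_\tau)\le0$, in which the particles $v_\tau,w_\tau$ can be prescribed (Section~\ref{s:particles}).

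Conversely, a solution of the Diophantine system gives a block map on a countable subshift, and we have to extend it to a factor map with no entropy to spare. The main external input here is Ashley's extension theorem for closing maps \cite{Ash93}. Our map is not closing, but we show that its lift to the covers is a composition of three closing maps, and we extend these one at a time (Section~\ref{s:shifts}).

Some further ingredients have well-known precedents. Congruence conditions on runs are the classical obstruction to codes into sofic shifts \cite{Boy83}. The injectivity argument is that of the Garden of Eden theorem \cite{Moo}. Constructing a map on covers with prescribed behaviour over the points with several preimages is the method of \cite{BK}, recently applied to embeddings in \cite{MMW}. The use of Hilbert's tenth problem has an algebraic analogue in Remeslennikov's theorem on epimorphisms of nilpotent groups \cite{Rem}. Our construction uses in an essential way that the shifts are not of finite type and that the maps are not injective. It makes no claim about factor maps between shifts of finite type, or about conjugacy.

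\section{Preliminaries}

We write $\Nz=\{0,1,2,\dots\}$ and $\Nz_+=\Nz\setminus\{0\}$. Our reference for symbolic dynamics is \cite{LM}.

\subsection{Sofic shifts and closing maps}

Subshifts are two-sided and have finite alphabets. A \emph{block map} $\varphi$ is a continuous equivariant map between subshifts. It has \emph{radius} $\rho$ if $\varphi(x)_0$ depends only on $x_{[-\rho,\rho]}$. A \emph{factor map} is a surjective block map. A block map is \emph{right-closing} if it never identifies two distinct points that agree in all sufficiently negative coordinates. A labelled graph is \emph{right-resolving} if the edges leaving any vertex have distinct labels. The notions \emph{left-closing} and \emph{left-resolving} are symmetric, and \emph{bi-resolving} means both left- and right-resolving. A sofic shift is \emph{almost of finite type} if it is the image of an irreducible shift of finite type under a factor map that is one-to-one on a non-empty open set.

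Sofic shifts are always given by finite labelled graphs. One can compute a presentation of the image of a sofic shift under a given local rule, and one can decide whether two graphs present the same shift \cite[Chapter~3]{LM}. Finite-to-one factor maps preserve the entropy $h$, and a proper subshift of an irreducible sofic shift has strictly smaller entropy \cite[Corollary~4.4.9]{LM}.

\begin{remark}\label{rem:onesided}
Let $X^+$ be the one-sided shift consisting of the right halves of the points of $X$. Then $X^+$ factors onto $Y^+$ if and only if $X$ factors onto $Y$. Indeed, a one-sided factor map is given by a local rule without memory, and the same rule defines a two-sided factor map. Conversely, a two-sided factor map has no memory after composition with a power of the shift.
\end{remark}

\begin{theorem}[Ashley \cite{Ash93}]\label{thm:Ashley}
Let $\Sigma$ and $\Sigma'$ be mixing shifts of finite type, and suppose there is a right-closing factor map $\Sigma\to\Sigma'$. Then every right-closing block map $Z\to\Sigma'$, defined on any shift of finite type $Z\subseteq\Sigma$, extends to a right-closing factor map $\Sigma\to\Sigma'$.
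\end{theorem}

By symmetry, the same holds for left-closing maps.

\subsection{Quadratic systems}

A \emph{quadratic system} consists of a finite set $\Xi$ of variables and a finite family $\cQ$ of forms
\[
Q(\xi)=\sum_{\tau\in T}\xi(v_\tau)\,\xi(w_\tau),\qquad \xi\in\Zz^\Xi,
\]
where the finite non-empty set $T$ and the variables $v_\tau,w_\tau\in\Xi$ depend on $Q$.

\begin{lemma}\label{lem:DPRM}
Let $E\subseteq\Nz$ be recursively enumerable. There is a quadratic system with three distinguished variables $e_1,e_2,e_3$ and the following property. Call $\xi\in\Zz^\Xi$ \emph{$m$-normalized} if $(\xi(e_1),\xi(e_2),\xi(e_3))=(1,-1,m)$. Then for every $m\in\Nz$ the following are equivalent.
\begin{enumerate}
\item $m\in E$.
\item Some $m$-normalized $\xi$ satisfies $Q(\xi)=0$ for all $Q\in\cQ$.
\item Some $m$-normalized $\xi$ satisfies $Q(\xi)\le0$ for all $Q\in\cQ$.
\item Some $m$-normalized $\xi$ satisfies $Q(\xi)\ge0$ for all $Q\in\cQ$.
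\end{enumerate}
\end{lemma}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{DPR,Mat}, together with the four squares theorem, there is an integer polynomial $F$ such that $m\in E$ if and only if $F(m,\cdot)$ has an integer zero. Introduce a variable for each subexpression of $F$. This turns $F(m,\cdot)=0$ into finitely many equations $a+b=c$ and $ab=c$ between variables, three of which have the prescribed values $1,-1,m$. (The condition $a=0$ is expressed by $a+a=a$.)

For each of these variables $c$, add a variable $\bar c$ and the two forms $(c+\bar c)e_1$ and $(c+\bar c)e_2$. For each equation $a+b=c$, take the forms $(a+b+\bar c)e_1$ and $(a+b+\bar c)e_2$. For each equation $ab=c$, take the forms $ab+ce_2$ and $\bar ab+ce_1$. Each of (2), (3) and (4) forces $\xi(\bar c)=-\xi(c)$ for all $c$. Given this, the two forms attached to an equation take opposite values, and they vanish exactly when the equation holds.
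\end{proof}

\section{Particles and their displacements}\label{s:particles}

\subsection{Tests and admissible maps}

We fix a blank symbol $0$. A \emph{configuration} is a bi-infinite sequence with finitely many non-zero entries, called its \emph{particles}. It \emph{spells} the word obtained by deleting all zeros. Its \emph{gaps} are the differences between the positions of consecutive particles, and its \emph{span} is the sum of its gaps. If all particles of $c$ lie to the left of all particles of $c'$, we write $c+c'$ for the superposition.

\begin{definition}
A \emph{test} of length $r$ is a finite non-empty set $V$ of words of length $r$ in non-zero letters, together with a finite acyclic bi-resolving labelled graph $\Gamma(V)$ with an initial and a terminal vertex. We require that $V$ is the set of labels of the paths from the initial to the terminal vertex, and that every vertex lies on such a path.

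We let $C(V)$ be the set of configurations that spell a word in $V$. Its closure $S(V)$ is the subshift of configurations that spell a (possibly empty) subword of a word in $V$.
\end{definition}

An equivariant map $f$ from $S(V)$ to configurations is a block map if and only if there is $K$ such that
\begin{equation}\label{eq:local}
f(c+c')=f(c)+f(c')\quad\text{whenever the gap between $c$ and $c'$ exceeds $K$.}
\end{equation}
This is because, up to translation, only finitely many elements of $S(V)$ have all gaps at most $K$.

\begin{definition}
Let $V$ and $V'$ be tests of the same length. A block map $f\colon S(V)\to S(V')$ is \emph{admissible} if it preserves the number of particles. It then maps $C(V)$ into $C(V')$, and we say that $f$ is \emph{injective}, \emph{surjective} or \emph{bijective over $V$} if the map $C(V)\to C(V')$ has this property. The \emph{displacement} of a letter $u$ is the integer $d(u)$ such that $f$ sends a single particle $u$ at position $n$ to a single particle at position $n+d(u)$.
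\end{definition}

By \eqref{eq:local}, an admissible map moves particles by a bounded amount: the distance between the $k$-th particle of $c$ and the $k$-th particle of $f(c)$ is bounded independently of $c$.

\begin{lemma}\label{lem:count}
Let $I$ be a finite set and $\alpha\in\Zz^I$. Let $A$ be a map from $I\times\Nz_+$ to itself such that the second coordinate of $A(i,a)$ is $a+\alpha(i)$ for all large $a$. If $A$ is injective, then $\sum_i\alpha(i)\ge0$. If $A$ is surjective, then $\sum_i\alpha(i)\le0$. In either case, equality implies that $A$ is bijective.
\end{lemma}

\begin{proof}
For large $N$, the preimage of $I\times\{1,\dots,N\}$ has $|I|N-\sum_i\alpha(i)$ elements.
\end{proof}

\begin{corollary}\label{cor:tie}
Suppose a block map restricts to admissible maps from $S(\{uv\})$ and from $S(\{vu\})$, the target in each case being given by a test with one word. If it is injective over both $\{uv\}$ and $\{vu\}$, or surjective over both, then $d(u)=d(v)$.
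\end{corollary}

\begin{proof}
An orbit in $C(\{uv\})$ is determined by its gap, and large gaps are increased by $d(v)-d(u)$. Apply Lemma~\ref{lem:count} with $|I|=1$ to both tests.
\end{proof}

\subsection{Hexagons}\label{ss:hex}

Let $T$ be a finite non-empty set and put $I=T\times\{0,1\}^2$. Throughout, the index $j$ runs over $\Zz/6\Zz$. For $i=(\tau,\varepsilon,\delta)\in I$ set
\[
\lambda_0(i)=\lambda_3(i)=(\tau,\varepsilon),\qquad
\lambda_1(i)=\lambda_4(i)=(\tau,\delta),\qquad
\lambda_2(i)=\lambda_5(i)=\tau.
\]
Take distinct letters $u_j^i$ and let $\theta(u_j^i)$ be the letter $(j,\lambda_j(i))$. The \emph{hexagon} of $T$ consists of the six sets
\[
V_j=\{u_{j-1}^i\,u_j^i\,u_{j+1}^i : i\in I\},
\]
and we put $V_j'=\theta(V_j)$. These are tests. The graph $\Gamma(V_j)$ has one path for each $i$, and $\Gamma(V'_j)$ has, for each $\tau$, a chain of three bundles of parallel edges. In both graphs these pieces meet only in the initial and the terminal vertex.

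Any three consecutive values $\lambda_j(i)$ determine $i$, so $\theta\colon V_j\to V_j'$ is a bijection. We therefore denote elements of both $C(V_j)$ and $C(V_j')$ by $(i;n_1,n_2,n_3)$, where $n_1<n_2<n_3$ are the positions of the particles. The two gaps are always called $a=n_2-n_1$ and $b=n_3-n_2$. We use the standard inner product on $\Zz^I$.

\begin{proposition}\label{prop:index}
Let $\psi$ be a block map that restricts to admissible maps $S(V_j)\to S(V_j')$ for all $j$. Define $z_j\in\Zz^I$ by $z_j(i)=d(u_j^i)$, and put
\[
\Delta=\sum_j\big(\langle z_j,z_{j+1}\rangle-\langle z_{j-1},z_{j+1}\rangle\big).
\]
If $\psi$ is injective over every $V_j$, then $\Delta\le0$. If $\psi$ is surjective over every $V_j$, then $\Delta\ge0$.
\end{proposition}

\begin{proof}
Put $\alpha_j=z_{j+1}-z_j$. The configuration with $u_j^i$ at $0$ and $u_{j+1}^i$ at $a$ is sent to a configuration with two particles, whose positions we call $d_j^-(i,a)$ and $a+d_j^+(i,a)$. There is $K$ such that \eqref{eq:local} holds, and then $d_j^-(i,a)=z_j(i)$ and $d_j^+(i,a)=z_{j+1}(i)$ for $a>K$. So we may form the finite sums
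\[
D_j^-=\sum_{i,a}\big(d_j^-(i,a)-z_j(i)\big),\qquad
D_j^+=\sum_{i,a}\big(d_j^+(i,a)-z_{j+1}(i)\big).
\]

We first count pairs. For $b>K$, the image of $(i;0,a,a+b)\in C(V_{j+1})$ has an index $i'$ and a first gap
\[
a'=a+d_j^+(i,a)-d_j^-(i,a)
\]
that do not depend on $b$. Put $A_j(i,a)=(i',a')$. If $\psi$ is injective over $V_{j+1}$, then $A_j$ is injective. Indeed, given two pairs with the same value of $A_j$, we can translate them and place their third particles far to the right so that the two images coincide. If $\psi$ is surjective over $V_{j+1}$, then $A_j$ is surjective, because any preimage of a configuration with a very large second gap has a large second gap.

Under either hypothesis, Lemma~\ref{lem:count} shows that the six numbers $\sum_i\alpha_j(i)$ are all non-negative or all non-positive. They add up to zero. Hence they all vanish, and every $A_j$ is a bijection. For large $N$ we have $a'\le N$ if and only if $a\le N-\alpha_j(i)$. Summing $a'$ over these pairs $(i,a)$ gives
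\[
|I|\,\frac{N(N+1)}2=\sum_i\sum_{a=1}^{N-\alpha_j(i)}\big(a+\alpha_j(i)\big)+D_j^+-D_j^-.
\]
The inner sum equals $\frac12N(N+1)-\frac12\alpha_j(i)(\alpha_j(i)+1)$. As $\sum_i\alpha_j(i)=0$, we obtain
\begin{equation}\label{eq:pairs}
D_j^+-D_j^-=\tfrac12\|z_{j+1}-z_j\|^2.
\end{equation}

Next we count triples. Orbits in $C(V_j)$ and in $C(V_j')$ correspond to triples $(i,a,b)$, and $|I|\binom N2$ of them have span at most $N$. Let $\nu_j(N)$ be the number of orbits in $C(V_j)$ whose image has span at most $N$. Put $\beta=z_{j+1}-z_{j-1}$. The span of the image of $(i,a,b)$ is
\[
a+b+\beta(i)+
\begin{cases}
0&\text{if }a>K,\ b>K,\\
z_{j-1}(i)-d_{j-1}^-(i,a)&\text{if }a\le K,\ b>K,\\
d_j^+(i,b)-z_{j+1}(i)&\text{if }a>K,\ b\le K.
\end{cases}
\]
The finitely many orbits with $a,b\le K$ are all counted once $N$ is large. Hence, for large $N$,
\[
\nu_j(N)=\sum_i\binom{N-\beta(i)}2+D_{j-1}^--D_j^+.
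\]
Since $\sum_i\beta(i)=0$, this says that
\begin{equation}\label{eq:triples}
\nu_j(N)=|I|\binom N2+\iota_j,\qquad\text{where}\quad
\iota_j=\tfrac12\|z_{j+1}-z_{j-1}\|^2+D_{j-1}^--D_j^+.
\end{equation}
Injectivity over $V_j$ implies $\iota_j\le0$, and surjectivity implies $\iota_j\ge0$. Finally, \eqref{eq:pairs} gives
\begin{equation}\label{eq:sum}
\sum_j\iota_j=\tfrac12\sum_j\big(\|z_{j+1}-z_{j-1}\|^2-\|z_{j+1}-z_j\|^2\big)=\Delta,
\end{equation}
which proves the proposition.
\end{proof}

\subsection{Realizing displacements}

We now prove a converse for the displacements that we need. Given $x,y\in\Zz^T$, put
\begin{equation}\label{eq:z}
z_0(\tau,\varepsilon,\delta)=(-1)^\varepsilon(1-\delta)\,x(\tau),\qquad
z_1(\tau,\varepsilon,\delta)=(-1)^\delta(1-\varepsilon)\,y(\tau),\qquad
z_2=\dots=z_5=0.
\end{equation}
For these vectors, $\Delta=\langle z_0,z_1\rangle=\sum_\tau x(\tau)y(\tau)$.

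\begin{proposition}\label{prop:realize}
If $\sum_\tau x(\tau)y(\tau)=0$, then there is a block map $\psi$ on $\bigcup_jS(V_j)$ that sends a single particle $u_j^i$ at $n$ to $\theta(u_j^i)$ at $n+z_j(i)$ and restricts, for every $j$, to an admissible map $S(V_j)\to S(V_j')$ that is bijective over $V_j$.
\end{proposition}

\begin{proof}
We start with configurations of two particles. The vectors $\alpha_j=z_{j+1}-z_j$ are
\[
\alpha_5=z_0,\qquad \alpha_0=z_1-z_0,\qquad \alpha_1=-z_1,\qquad \alpha_2=\alpha_3=\alpha_4=0.
\]
By \eqref{eq:z}, each $\alpha_j$ sums to zero on every fibre $J$ of $\lambda_{j-1}=\lambda_{j+2}$. For large $K$, the map $(i,a)\mapsto(i,a+\alpha_j(i))$ on $J\times\{a : a>K\}$ therefore misses exactly $|J|K$ elements of $J\times\Nz_+$, so it extends to a permutation of $J\times\Nz_+$. This yields permutations $A_j$ of $I\times\Nz_+$ such that
\begin{equation}\label{eq:A}
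A_j(i,a)=(i,a+\alpha_j(i))\text{ for }a>K,\qquad A_j\text{ preserves }\lambda_{j-1}=\lambda_{j+2}.
\end{equation}
We take $A_2=A_3=A_4=\mathrm{id}$.

Choose integers $d_j^-(i,a)$, equal to $z_j(i)$ for $a>K$. Writing $A_j(i,a)=(i',a')$, we let $\psi$ send the configuration with $u_j^i$ at $n$ and $u_{j+1}^i$ at $n+a$ to the configuration with
\[
\theta(u_j^{i'})\text{ at }n+d_j^-(i,a)\qquad\text{and}\qquad\theta(u_{j+1}^{i'})\text{ at }n+d_j^-(i,a)+a'.
\]
This determines $d_j^+$, $D_j^\pm$ and $\iota_j$ by the formulas in the previous proof. As $A_j$ is bijective, \eqref{eq:pairs} and \eqref{eq:sum} hold, so $\sum_j\iota_j=0$. Adding an integer $k$ to one value $d_j^-(i,1)$ adds $k$ to both $D_j^-$ and $D_j^+$. It thus lowers $\iota_j$ by $k$ and raises $\iota_{j+1}$ by $k$. We can therefore choose the $d_j^-$ so that $\iota_j=0$ for all $j$.

Now consider $c=(i;n_1,n_2,n_3)\in C(V_j)$. Let $H$ be a bound for the distances by which particles have been moved so far, and fix $M>2K+6H$. If $c$ has span greater than $M$, we cut it at its larger gap and apply $\psi$ to the two pieces. Explicitly, if $b>K$, then
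\begin{equation}\label{eq:blarge}
\psi(c)=(i';\,n,\,n+a',\,n_3+z_{j+1}(i)),\qquad (i',a')=A_{j-1}(i,a),\quad n=n_1+d_{j-1}^-(i,a),
\end{equation}
and if $a>K$, then
\begin{equation}\label{eq:alarge}
\psi(c)=(i';\,n_1+z_{j-1}(i),\,n,\,n+b'),\qquad (i',b')=A_j(i,b),\quad n=n_2+d_j^-(i,b).
\end{equation}
The image does spell the word with index $i'$, because $A_{j-1}$ preserves $\lambda_{j+1}$ and $A_j$ preserves $\lambda_{j-1}$. The two formulas agree when both gaps exceed $K$.

This partially defined map is injective. Indeed, an image has a gap greater than $M/2-H$, say the second one. Every preimage then has $b>K$, so it can be recovered from \eqref{eq:blarge}. Solving \eqref{eq:blarge} or \eqref{eq:alarge} in the same way shows that every element of $C(V_j')$ of span greater than $M+2H$ is an image.

The count \eqref{eq:triples} does not depend on how $\psi$ is defined on the finitely many remaining orbits. Since $\iota_j=0$, it shows that the number of remaining orbits in $C(V_j)$ equals the number of orbits in $C(V_j')$ that are not yet in the image. So we can extend $\psi$ to an equivariant bijection $C(V_j)\to C(V_j')$. By construction $\psi$ satisfies \eqref{eq:local} with $M$ in place of $K$, so it is a block map.
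\end{proof}

\subsection{Decomposition into one-sided steps}

\begin{definition}
An admissible map $f\colon S(V)\to S(V')$ is a \emph{right step} if
\begin{enumerate}
\item $f$ is injective on the set of configurations that spell a prefix of a word in $V$, and
\item there is a map of letters that induces a bijection $V\to V'$ and is injective on prefixes of words in $V$.
\end{enumerate}
A \emph{left step} is defined in the same way using suffixes. We call $f$ \emph{decomposable} if $f=f_3\circ f_2\circ f_1$, where $f_1$ and $f_3$ are right steps and $f_2$ is a left step.
\end{definition}

A word counts as a prefix and a suffix of itself. The identity is a step of both kinds, so a composition of a left and a right step, in either order, is decomposable.

\begin{proposition}\label{prop:decompose}
The maps $\psi\colon S(V_j)\to S(V_j')$ constructed in Proposition~\ref{prop:realize} are decomposable.
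\end{proposition}

\begin{proof}
First let $j\in\{0,2,3,4\}$ and put $\mu=(\lambda_j,\lambda_{j+1})$. Then one of the following holds: $\mu$ is injective on $I$ (if $j=0$), or $A_j=\mathrm{id}$ and $\alpha_j=0$ (if $j=2,3,4$).

Let $W$ be the set of three-letter words $(1,i)\,(2,\mu(i))\,(3,\lambda_{j+1}(i))$ with $i\in I$. This is a test: its graph has two inner layers of vertices, indexed by the values of $\mu$ and of $\lambda_{j+1}$, and one edge for each letter. The obvious maps of letters give bijections $V_j\to W\to V_j'$. The first is injective on prefixes and the second on suffixes. We denote elements of $C(W)$ by $(i;n_1,n_2,n_3)$ as well.

Define a bijection $\chi\colon C(W)\to C(V_j')$ by
\[
\chi(i;n_1,n_2,n_3)=\big(i';\ n_1-\alpha_j(i),\ n_2-\alpha_j(i),\ n_2-\alpha_j(i)+b'\big),\qquad (i',b')=A_j(i,b).
\]
The first particle of the image depends only on the first particle of the argument, because $\lambda_{j-1}(i')=\lambda_{j-1}(i)$. In both of our cases, the last two particles of the image depend only on the last two particles of the argument, and determine them. For $b>K$, the second particle is moved by $-\alpha_j(i)$, which is a function of its letter, and the third particle keeps its position and the value $\lambda_{j+1}(i)$. By \eqref{eq:local}, $\chi$ extends to an admissible map $S(W)\to S(V_j')$, and this map is a left step.

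Now consider the bijection $\zeta=\chi^{-1}\circ\psi\colon C(V_j)\to C(W)$. For large $a$, formula \eqref{eq:alarge} gives
\[
\zeta(c)=\big(i;\ n_1+z_{j-1}(i)+\alpha_j(i),\ n_2+d_j^-(i,b)+\alpha_j(i),\ n_3+d_j^-(i,b)+\alpha_j(i)\big).
\]
For large $b$, formula \eqref{eq:blarge} gives, with $i'$, $a'$ and $n$ as defined there,
\[
\zeta(c)=\big(i';\ n+\alpha_j(i'),\ n+a'+\alpha_j(i'),\ n_3+z_{j+1}(i)\big),
\]
and the third letter is $(3,\lambda_{j+1}(i'))=(3,\lambda_{j+1}(i))$. Every letter of $c$ determines $i$. So in both formulas, the two sides of the large gap are mapped independently of each other. Hence $\zeta$ extends to an admissible map $S(V_j)\to S(W)$, and $\psi=\chi\circ\zeta$ by continuity. On prefixes of length one, $\zeta$ records $i$ and translates by an amount depending on $i$. On prefixes of length two it is injective, because $(i',a')$ determines $(i,a)$, and then $n$ determines $n_1$. Thus $\zeta$ is a right step.

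For $j=1$ the map $(\lambda_{j-1},\lambda_j)$ is injective, and for $j=5$ we have $A_{j-1}=\mathrm{id}$ and $\alpha_{j-1}=0$. Conditions \eqref{eq:A}--\eqref{eq:alarge} are symmetric under reflection. So in these two cases the mirror image of the argument above writes $\psi$ as a left step followed by a right step.
\end{proof}

\section{Sofic shifts from families of tests}\label{s:shifts}

\subsection{The shifts and their covers}

Let $P$ be a finite set of at least two primes, and let $\cV=(V_p)_{p\in P}$ be a family of tests. Different tests may share letters. For each $p$ we take two new symbols $[_p$ and $]_p$, called \emph{brackets}. A \emph{$p$-block} is a word $[_p\,w\,]_p$ whose length is divisible by $p$ and in which $w$, with its zeros deleted, is a word in $V_p$. The two runs of zeros next to the brackets are the \emph{margins} of the block.

We define a labelled graph $G(\cV)$. It has a central vertex, and for each $p$ it has vertices $(v,k)$, where $v$ is a vertex of $\Gamma(V_p)$ and $k\in\Zz/p\Zz$. There is an edge $(v,k)\to(v,k+1)$ labelled $0$, and each edge $v\to v'$ of $\Gamma(V_p)$ gives edges $(v,k)\to(v',k+1)$ with the same label. Finally, there is an edge labelled $[_p$ from the centre to $(\text{initial vertex},1)$, and an edge labelled $]_p$ from $(\text{terminal vertex},-1)$ to the centre. The first-return loops at the centre correspond bijectively to the blocks.

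Let $\Sigma(\cV)$ be the edge shift of $G(\cV)$, let $X(\cV)$ be the sofic shift that it presents, and let $\pi\colon\Sigma(\cV)\to X(\cV)$ be the labelling map. The graph is irreducible, and its cycle lengths include all large multiples of two different primes. So $\Sigma(\cV)$ and $X(\cV)$ are mixing. The only fixed point of $X(\cV)$ is $0^\infty$.

The paths that avoid the centre form a shift of finite type $Z(\cV)\subseteq\Sigma(\cV)$. It is the preimage under $\pi$ of the set of points without brackets, which is
\[
S(\cV)=\bigcup_{p\in P}S(V_p).
\]
Since $G(\cV)$ is bi-resolving, $\pi$ is finite-to-one, and every point containing a bracket has exactly one preimage. In particular, $X(\cV)$ is almost of finite type.

We also need a countable version. Replace the centre of $G(\cV)$ by two vertices, each carrying a loop labelled by a new symbol $*$. Let the edges $[_p$ start at the first of them and the edges $]_p$ end at the second. The resulting sofic shift $X^\circ(\cV)$ is countable and contains $S(\cV)$. We call a point \emph{$p$-complete} if it is of the form $*^\infty B\,*^\infty$ for a $p$-block $B$. Complete points are dense in $X^\circ(\cV)$. Symbols other than $0$ and $*$ are called \emph{marks}.

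\begin{definition}
Two families $\cV=(V_p)_{p\in P}$ and $\cV'=(V_p')_{p\in P}$ are \emph{matched} if, for every $p$, the tests $V_p$ and $V_p'$ have the same length and the same number of words, and there is $q\ne p$ with $V_q=V_p$. A block map $S(\cV)\to S(\cV')$ is \emph{admissible} if it restricts to admissible maps $S(V_p)\to S(V_p')$ for all $p$.
\end{definition}

For the rest of this section, $\cV$ and $\cV'$ are matched. They have the same number of blocks of each length, so
\begin{equation}\label{eq:entropy}
h(X(\cV))=h(\Sigma(\cV))=h(\Sigma(\cV'))=h(X(\cV')).
\end{equation}

\subsection{Restricting factor maps}

\begin{proposition}\label{prop:restrict}
Every factor map $\varphi\colon X(\cV)\to X(\cV')$ restricts to an admissible map $S(\cV)\to S(\cV')$ that is injective over every $V_p$.
\end{proposition}

\begin{proof}
Let $\rho$ be a radius for $\varphi$. We have $\varphi(0^\infty)=0^\infty$. Since $\varphi$ is onto, there is a finite concatenation $U$ of blocks such that the image of the periodic point $U^\infty$ contains a bracket. Fix $p$, and let $r$ be the length of $V_p$. Given $c\in C(V_p)$, enclose its particles in a $p$-block $B$ whose margins are longer than $2\rho+1$, and put $x=\cdots UU\,B\,UU\cdots$.

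Pick a position in the left margin of $B$ at distance more than $\rho$ from all marks. The point $\varphi(x)$ has brackets arbitrarily far out in both directions, so this position lies inside a $q$-block $B'$ of $\varphi(x)$ for some $q$. Inserting $p$ zeros at this position gives another point of $X(\cV)$, whose image is obtained by inserting $p$ zeros into $B'$. Hence $q$ divides $p$, that is, $q=p$. It follows that the first bracket in $\varphi(c)$, if there is one, is $]_p$. But the test $V_p$ also occurs for a second prime, to which the same argument applies. So $\varphi(c)$ contains no bracket.

Thus all particles of $\varphi(c)$ lie in $B'$. Any other particles of $B'$ are produced by $\cdots UU\,[_p\,0^\infty$ and by $0^\infty\,]_p\,UU\cdots$, so their number does not depend on $c$. We conclude that $\varphi(c)$ spells a subword of a word in $V_p'$, and that the length $r'\le r$ of this subword is the same for all $c\in C(V_p)$.

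Suppose that $\varphi(c_1)=\varphi(c_2)$ for distinct $c_1,c_2\in C(V_p)$. Enclose them in $p$-blocks $B_1\neq B_2$ with brackets at the same positions and margins longer than $2\rho+1$. Replacing every occurrence of $B_1$ in a point of $X(\cV)$ by $B_2$ gives a point of $X(\cV)$ with the same image and no occurrence of $B_1$. So a proper subshift of $X(\cV)$ factors onto $X(\cV')$. This contradicts \eqref{eq:entropy}, and hence $\varphi$ is injective on $C(V_p)$.

In particular, no single particle from $V_p$ is sent to $0^\infty$, since otherwise we could move it inside a configuration with large gaps without changing the image. A configuration with large gaps now shows that $r'=r$ and that each single particle is sent to a single particle. Every element of $S(V_p)$ can be completed to an element of $C(V_p)$ by adding distant single particles. So $\varphi$ maps $S(V_p)$ into $S(V_p')$ and preserves the number of particles.
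\end{proof}

\subsection{Extending to factor maps}

\begin{lemma}\label{lem:lift}
Let $\cW=(W_p)_{p\in P}$ and $\cW'=(W_p')_{p\in P}$ be families of tests, and let $f_p\colon S(W_p)\to S(W_p')$ be right steps for all $p$, or left steps for all $p$. Then there is a factor map $\Sigma(\cW)\to\Sigma(\cW')$ that sends each path in the $p$-part of $Z(\cW)$ with label $c$ to a path in the $p$-part of $Z(\cW')$ with label $f_p(c)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat right steps. Fix $p$ and write $f=f_p$. Given a vertex $v$ of $\Gamma(W_p)$, choose a configuration $c_1$ spelling a path from the initial vertex to $v$. Choose $c_2$, far to the right of $c_1$, spelling a path from $v$ to the terminal vertex. Then $f(c_1)+f(c_2)\in C(W_p')$. So the path that starts at the initial vertex and is spelled by $f(c_1)$ ends where the path that ends at the terminal vertex and is spelled by $f(c_2)$ begins. Both paths are unique because $\Gamma(W'_p)$ is bi-resolving. Their common vertex $f_*(v)$ therefore depends on neither $c_1$ nor $c_2$. It follows that if $c$ spells a path from $v$ to $v'$, then $f(c)$ spells a path from $f_*(v)$ to $f_*(v')$.

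A path in the $p$-part of $Z(\cW)$ is described by a triple $(c,v,k)$. Here $c$ is its label, $v$ is the vertex of $\Gamma(W_p)$ that it occupies at all sufficiently negative times, and $k\in\Zz/p\Zz$ is its second coordinate at time $0$. Define
\[
\tilde f\colon Z(\cW)\to Z(\cW'),\qquad (c,v,k)\mapsto(f(c),f_*(v),k).
\]
If $c$ vanishes on a long interval around $n$ and the path is over $v'$ at time $n$, then its image is over $f_*(v')$ at time $n$. The number of particles is bounded, so every time is preceded by such an $n$ within a bounded distance. As $G(\cW')$ is right-resolving, $\tilde f$ is a block map.

Suppose two paths agree at all sufficiently negative times and have the same image under $\tilde f$. They have the same $p$, $v$ and $k$, and their labels satisfy $f(c)=f(c')$. Take $c_1$ as above, far to the left. Then $c_1+c$ and $c_1+c'$ spell prefixes and have the same image under $f$, so $c=c'$. Thus $\tilde f$ is right-closing.

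Now apply the same construction to the maps of letters in the definition of a right step. They induce graph homomorphisms $\Gamma(W_p)\to\Gamma(W_p')$ that preserve the initial and terminal vertices and are injective on the edges leaving each vertex. These combine to a graph homomorphism $G(\cW)\to G(\cW')$ that is injective on the edges leaving each vertex and bijective on first-return loops at the centre. Hence there is a right-closing factor map $\Sigma(\cW)\to\Sigma(\cW')$. By Theorem~\ref{thm:Ashley}, $\tilde f$ extends to a factor map $\Sigma(\cW)\to\Sigma(\cW')$.
\end{proof}

The maps $f_p$ in Lemma~\ref{lem:lift} need not agree where their domains overlap. This is the reason for working on the covers.

\begin{proposition}\label{prop:extend}
Let $\psi\colon S(\cV)\to S(\cV')$ be an admissible map whose restrictions $S(V_p)\to S(V_p')$ are all decomposable. Then $\psi$ extends to a factor map $X(\cV)\to X(\cV')$.
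\end{proposition}

\begin{proof}
Three applications of Lemma~\ref{lem:lift} give a factor map $\Phi\colon\Sigma(\cV)\to\Sigma(\cV')$ with $\pi'\circ\Phi=\psi\circ\pi$ on $Z(\cV)$, where $\pi'$ is the labelling map for $\cV'$. Every fibre of $\pi$ is a single point or is contained in $Z(\cV)$. So $\pi'\circ\Phi$ is constant on the fibres of the quotient map $\pi$, and it descends to the required factor map.
\end{proof}

\subsection{The countable case}

\begin{proposition}\label{prop:countable}
A block map defined on $S(\cV)$ extends to a factor map $X^\circ(\cV)\to X^\circ(\cV')$ if and only if it is an admissible map into $S(\cV')$ that is surjective over every $V_p$.
\end{proposition}

\begin{proof}
Let $\psi$ be admissible and surjective over every $V_p$. Choose a multiple $K$ of all primes in $P$ such that $\psi$ moves particles by less than $K$. Let $x$ be $p$-complete, with brackets at $n^-<n^+$ and with particles forming the configuration $c$. We let $\varphi(x)$ be the $p$-complete point whose particles form $\psi(c)$ and whose brackets are placed as follows. The opening bracket is at the largest position $n\le n^-+K$ with $n\equiv n^-\pmod p$ that lies to the left of $\psi(c)$. The closing bracket is at the smallest position $n\ge n^+-K$ with $n\equiv n^+\pmod p$ that lies to the right of $\psi(c)$.

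Each bracket moves by a bounded amount, which is determined by a bounded neighbourhood of it. So $\varphi$ is given by a local rule, and it extends to a block map $X^\circ(\cV)\to X^\circ(\cV')$ that agrees with $\psi$ on $S(\cV)$. To find a preimage of a complete point, take a preimage of its configuration of particles under $\psi$ and move both brackets outwards by $K$. As complete points are dense, $\varphi$ is onto.

Conversely, let $\varphi$ be a factor map of radius $\rho$. A word without marks is constant, and the only fixed points are $0^\infty$ and $*^\infty$. So every mark of $\varphi(x)$ lies within distance $\rho$ of a mark of $x$. Divide the marks of $x$ into \emph{clusters} by cutting at all gaps greater than $2\rho+1$. Clusters have bounded diameter, every mark of $\varphi(x)$ is produced by exactly one cluster, and what a cluster produces depends only on that cluster. Fix $p$, and let $r$ be the length of $V_p$.

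Suppose that $\varphi(x)$ is $p$-complete with a sufficiently long block. Its brackets are then produced by different clusters, so $x$ has a long run of zeros lying inside this block. If $x$ is $q$-complete, we can lengthen the run by $q$. If $x$ is not complete, it has at most one bracket and we can lengthen the run by $1$. The block of the image grows by the same amount, which must be divisible by $p$. Hence $x$ is $p$-complete. In particular, $\varphi$ fixes $0^\infty$ and $*^\infty$.

Apply this to a $p$-complete point $\varphi(x)$ whose $r+2$ marks are very far apart. Then $x$ has $r+2$ marks and at least $r+2$ clusters, so each cluster is a single mark and produces a single mark. Thus an isolated bracket $[_p$ or $]_p$ produces just the same bracket, and the word of $V_p$ in $x$ determines the word of $V_p'$ in $\varphi(x)$. Since $|V_p|=|V_p'|$, every word of $V_p$ occurs in such an $x$. So every isolated letter of $V_p$ produces exactly one particle.

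Now take any cluster of a $p$-complete point with at least two clusters. It misses one of the two brackets. Keep the cluster, and move all other marks far away from it and from each other, so that the point remains $p$-complete. The image has tails of $*$ on both sides and contains a bracket with index $p$, so it is $p$-complete and has $r+2$ marks. Therefore the cluster produces exactly as many marks as it contains. Applied to blocks with long margins, this shows that $\varphi$ restricts to an admissible map $S(V_p)\to S(V_p')$.

Finally, enclose a given $c'\in C(V_p')$ in a $p$-complete point with very long margins, and let $x$ be a preimage. Then $x$ is $p$-complete, and its first and last clusters each produce only a bracket. So these clusters are isolated brackets, and the particles of $x$ form a configuration $c\in C(V_p)$ with $\varphi(c)=c'$.
\end{proof}

\section{Undecidability of the factor problem}

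Fix a recursively enumerable set $E\subseteq\Nz$, and let $(\Xi,\cQ)$ and $e_1,e_2,e_3$ be as in Lemma~\ref{lem:DPRM}.

\subsection{The tests of a quadratic system}

For each form $Q(\xi)=\sum_{\tau\in T}\xi(v_\tau)\xi(w_\tau)$ in $\cQ$, we take a hexagon of $T$ with its own letters $u_j^i$. As further letters we take the elements of $\Xi$ and seven new letters $o,s_1,s_2,s_3,t_1,t_2,t_3$. We extend the map $\theta$ from Section~\ref{ss:hex} by sending all the further letters to a single new letter $\bullet$.

Our list of tests contains the six tests of each hexagon. To \emph{tie} $u$ to $v$ means to add the two tests $\{uv\}$ and $\{vu\}$ to the list. For $k=1,2,3$, we tie $s_k$ to $e_k$ and $t_k$ to $o$. In each hexagon, and for all $\tau$, $\varepsilon$, $\delta$ and $i$, we tie
\begin{itemize}
\item $u_0^{(\tau,0,0)}$ to $v_\tau$, and $u_1^{(\tau,0,0)}$ to $w_\tau$;
\item $u_0^{(\tau,\varepsilon,1)}$ and $u_1^{(\tau,1,\delta)}$ to $o$;
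\item $u_2^i$, $u_3^i$, $u_4^i$ and $u_5^i$ to $o$.
\end{itemize}
Assign to each test on the list two primes of its own. This gives a family $\cV=(V_p)_{p\in P}$, which is matched with $\cV'=(\theta(V_p))_{p\in P}$. We put
\[
Y=X(\cV'),\qquad Y^\circ=X^\circ(\cV').
\]

\subsection{Gluing orbits}

So far nothing depends on $m$. Given $m\in\Nz$, put $(m_1,m_2,m_3)=(1,-1,m)$. Write $\langle u\rangle_n$ for the configuration with a single particle $u$ at position $n$. We define a block map $\gamma_m$ on $X(\cV)$ and on $X^\circ(\cV)$ by the following rule: whenever $t_k$ occurs at a position $n$ with no other mark within distance $|m_k|$, erase it and write $s_k$ at position $n-m_k$. The marks neighbouring a letter $t_k$ can only be $o$ or brackets. So these replacements do not interfere with each other, and they preserve the number and the order of the marks. Put
\[
X_m=\gamma_m(X(\cV)),\qquad X_m^\circ=\gamma_m(X^\circ(\cV)).
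\]

\begin{lemma}\label{lem:glue}
The only fibres of $\gamma_m$ with more than one point are the sets $\{\langle s_k\rangle_n,\langle t_k\rangle_{n+m_k}\}$, where $k\in\{1,2,3\}$ and $n\in\Zz$.
\end{lemma}

\begin{proof}
The claim is clear for points with at most one mark. If $x$ has at least two marks, then every $s_k$ in $\gamma_m(x)$ has a neighbouring mark. If this $s_k$ came from $t_k$, the neighbour is $o$ or a bracket of a test containing $t_k$. Otherwise it is $e_k$ or a bracket of a test containing $s_k$. No test contains both $s_k$ and $t_k$, so $x$ can be recovered from $\gamma_m(x)$.
\end{proof}

Presentations of $X_m$ and $X_m^\circ$ can be computed from $m$. By Lemma~\ref{lem:glue} and \eqref{eq:entropy}, the shifts $X_m$ and $Y$ are mixing, almost of finite type and of equal entropy. The shifts $X_m^\circ$ and $Y^\circ$ are countable, and their points have at most five marks. In any closed subset of them, the points with the largest number of marks are isolated, so the Cantor--Bendixson rank is at most six. In view of Remark~\ref{rem:onesided}, the next result proves Theorems~\ref{thm:A} and~\ref{thm:B}.

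\begin{theorem}\label{thm:main}
For every $m\in\Nz$, the following are equivalent.
\begin{enumerate}
\item $m\in E$.
\item $X_m$ factors onto $Y$.
\item $X_m^\circ$ factors onto $Y^\circ$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(2)\Rightarrow(1)$ and $(3)\Rightarrow(1)$: compose the given factor map with $\gamma_m$. By Propositions~\ref{prop:restrict} and~\ref{prop:countable}, the composition restricts to an admissible map $\psi\colon S(\cV)\to S(\cV')$. It is injective over all tests in case (2), and surjective over all tests in case (3). After composing with a power of the shift, we may assume that $d(o)=0$. By Corollary~\ref{cor:tie}, tied letters have the same displacement. Since $\psi(\langle s_k\rangle_0)=\psi(\langle t_k\rangle_{m_k})$, we get
\[
d(e_k)=d(s_k)=m_k+d(t_k)=m_k.
\]
So the restriction $\xi$ of $d$ to $\Xi$ is $m$-normalized.

Consider the hexagon of $Q\in\cQ$. The ties give $z_2=\dots=z_5=0$, and $z_0(i)z_1(i)=0$ unless $i=(\tau,0,0)$, in which case $z_0(i)z_1(i)=\xi(v_\tau)\xi(w_\tau)$. Hence $\Delta=\langle z_0,z_1\rangle=Q(\xi)$. By Proposition~\ref{prop:index}, we have $Q(\xi)\le0$ for all $Q$ in case (2), and $Q(\xi)\ge0$ for all $Q$ in case (3). Lemma~\ref{lem:DPRM} gives $m\in E$.

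$(1)\Rightarrow(2)$ and $(1)\Rightarrow(3)$: choose an $m$-normalized $\xi$ with $Q(\xi)=0$ for all $Q\in\cQ$. Put $d=\xi$ on $\Xi$, and put $d(o)=d(t_k)=0$ and $d(s_k)=m_k$. On the hexagon of $Q$, put $d(u_j^i)=z_j(i)$, where $z_j$ is given by \eqref{eq:z} with $x(\tau)=\xi(v_\tau)$ and $y(\tau)=\xi(w_\tau)$. Tied letters then have the same value of $d$.

We define $\psi\colon S(\cV)\to S(\cV')$. On each hexagon we use Proposition~\ref{prop:realize}. On $S(\{uv\})$, for tied letters $u$ and $v$, we apply $\theta$ and translate by $d(u)=d(v)$, which is a right step. The domains of these maps overlap only in configurations with at most one particle, and all the maps send $\langle u\rangle_n$ to $\langle\theta(u)\rangle_{n+d(u)}$. So $\psi$ is a well-defined admissible map. It is bijective over every test, and its restrictions to the tests are decomposable by Proposition~\ref{prop:decompose}.

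By Propositions~\ref{prop:extend} and~\ref{prop:countable}, $\psi$ extends to factor maps $X(\cV)\to Y$ and $X^\circ(\cV)\to Y^\circ$. Both $\langle s_k\rangle_n$ and $\langle t_k\rangle_{n+m_k}$ are sent to $\langle\bullet\rangle_{n+m_k}$. By Lemma~\ref{lem:glue}, the two factor maps descend to $X_m$ and $X_m^\circ$.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:complete}
The problem of whether one sofic shift factors onto another is $\Sigma_1^0$-complete. This remains true for mixing shifts of equal entropy and for countable shifts, in both cases with a fixed target. In neither class is there a computable function of the two presentations that bounds the radius of a smallest factor map, whenever one exists.
\end{corollary}

\begin{proof}
For each radius there are finitely many local rules, and for each of them one can decide whether it maps the first shift onto the second. So the problem is in $\Sigma_1^0$, and a computable bound on the radius would make it decidable. Now apply Theorem~\ref{thm:main} to a $\Sigma_1^0$-complete set $E$.
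\end{proof}

\begin{remark}\label{rem:Fischer}
The map $\gamma_m\circ\pi\colon\Sigma(\cV)\to X_m$ is left- and right-closing. This follows from Lemma~\ref{lem:glue}, because $G(\cV)$ is bi-resolving and no test contains both $s_k$ and $t_k$. As $X_m$ is almost of finite type, every factor map from an irreducible shift of finite type onto $X_m$ factors through the Fischer cover \cite[Theorem~9]{BKM}. The resulting map from $\Sigma(\cV)$ onto the Fischer cover is a left- and right-closing factor map between irreducible shifts of finite type, so it is constant-to-one \cite{Nas}. It has a fibre with one point, and is therefore a conjugacy.

Hence the Fischer cover of $X_m$ is conjugate to $\Sigma(\cV)$ for every $m$. Likewise, the Fischer cover of $Y$ is conjugate to $\Sigma(\cV')$, and $\theta$ induces a factor map $\Sigma(\cV)\to\Sigma(\cV')$. So a factor map between the two minimal covers always exists. What cannot be decided is whether one of these maps descends to the sofic shifts.
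\end{remark}

\end{document}
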